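\documentclass[12pt]{amsart}
\usepackage{amssymb, amsmath, amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\CH}{CH}

\newcommand{\mg}[1]{\mathcal{M}_{#1}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\OO}{\mathcal O}
\newcommand{\HH}{\mathcal H}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{observation}[theorem]{Observation}

\title[A short computation of $\CH(\mg{1,n})$]
{A short computation of the integral Chow ring of $\mg{1,n}$ for $n=3,\dots,10$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Bishop's presentation of the integral Chow ring of
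$\mg{1,n}$ for $3\leq n\leq 10$. It uses only classical facts about elliptic
curves and the formal properties of Chow rings.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Contents}
Write $\mg{1,n}$ for the stack of smooth genus one curves with $n$ distinct
marked points, $\HH$ for its Hodge bundle, and $\lambda_1=c_1(\HH)$. We give a
new proof of the following theorem.

\begin{theorem}[Bishop \cite{Bis24}]\label{main}
Over any field in which $6$ is invertible:
\begin{enumerate}[label=(\alph*)]
\item $\CH(\mg{1,3})=\Z[\lambda_1]/(12\lambda_1,6\lambda_1^2)$;
\item $\CH(\mg{1,4})=\Z[\lambda_1]/(12\lambda_1,2\lambda_1^2)$;
\item $\CH(\mg{1,n})=\Z[\lambda_1]/(12\lambda_1,\lambda_1^2)$ for
$5\leq n\leq 10$.
\end{enumerate}
\end{theorem}

Sections \ref{weierstrass section} and \ref{aside} collect the standard
background, and the proof is in Section \ref{proof section}. There we find the
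relations satisfied by $\lambda_1$ for all $n\geq3$, and then prove that
$\lambda_1$ generates the Chow ring for $n\leq 10$.

\subsection{History}
Belorousski \cite{Bel98} computed the rational Chow ring of $\mg{1,n}$ for
$n\leq10$ in characteristic zero. Using plane cubics, he identified an open
subset of the moduli space with an open subset of projective space, and treated
the complementary divisors by induction. Accounts of this work can be found in
\cite[\S1]{CF07} and \cite[\S5]{CL26}. With integer coefficients, the case
$n=1$ is due to Edidin and Graham \cite{EG98} and the case $n=2$ to Inchiostro
\cite{Inc22}, while the equality $\Pic(\mg{1,n})=\Z/12$ is part of a theorem
of Fringuelli and Viviani \cite{FV20}.

Bishop's proof of Theorem \ref{main} relies on this Picard group and on
Belorousski's parametrization, extended to families in any characteristic other
than $2$ and $3$. It runs an induction along two stratifications of
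$\mg{1,n}$. The base case $n=3$ is patched together with $\ell$-adic higher
Chow groups, although Bishop notes that these could be avoided. For small $n$
much more is now known. Battistella and Di Lorenzo \cite{BDL25a,BDL25b} treat
compactifications of $\mg{1,n}$ for $n\leq6$, starting from the normal forms of
Lekili and Polishchuk \cite{LP19}, and Newman \cite{New25} computes first
higher Chow groups for $n\leq4$. We use none of these computations.

\subsection{Avoiding the patching problem}
Let $X_n$ be the complement of the zero section in $\HH$, so that
$\CH(X_n)=\CH(\mg{1,n})/(\lambda_1)$. Two observations replace the
stratifications.

The first is that, to prove $\CH(X_n)=\Z$, we do not have to parametrize
anything. The pullback $\CH(\mg{1,n})\to\CH(X_n)$ is surjective, so it is enough
to \emph{factor} the projection as
$$
X_n\longrightarrow Y_n\longrightarrow\mg{1,n}
\qquad\text{with}\qquad\CH(Y_n)=\Z.
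$$
We take for $Y_n$ a space of pointed plane cubics, without dividing by changes
of coordinates. No points have to be placed in general position, and for
$n\leq9$ the factorization exists on all of $X_n$. For $n=10$ it exists away
from one divisor.

The second is that each quadratic relation comes from a pair of polynomials in
the Weierstrass coordinates with no common zero. For instance, $\lambda_1^2=0$
for $n\geq5$ because a smooth cubic has no four collinear points.

Several ingredients are borrowed. Recovering one marking as the third point of
a cubic on a line is Belorousski's idea, and so is the use of divisors which
are open in the previous moduli space. Our coordinates $u,v$ are those of the
three-pointed normal form in \cite{LP19}, where the space $X_n$ also appears.
The bundle of curves through independent points is a standard tool; see
\cite[Lemma 2.5.1]{CF07} and \cite{CL26}. Finally, we detect the higher powers
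of $\lambda_1$ on curves with automorphisms exactly as in \cite{Bis24}.

\subsection{Conventions}
We work over a field $k$ with $6\in k^\times$, which need not be algebraically
closed. Conditions on points and fibers refer to geometric points and fibers.
Sums of points on a curve are sums of divisors, and $\sim$ is linear
equivalence.

\section{The Weierstrass form}\label{weierstrass section}

We need two classical facts about families of elliptic curves; see
\cite[\S\S2.1--2.2]{KM85}.

\begin{theorem}\label{classical}
Let $C\to S$ be a smooth proper genus one curve over a $k$-scheme, with a
section $p_1$.
\begin{enumerate}[label=(\alph*)]
\item\label{weierstrass} \textup{(Weierstrass)} Let $\omega$ be a nowhere
vanishing relative differential. There are unique functions $a,b$ on $S$, and a
unique isomorphism of $C$ with the projective closure of $y^2=x^3+ax+b$, such
that $p_1$ is the point at infinity and $\omega=dx/y$. Such an equation defines
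a smooth curve exactly when $\Delta=4a^3+27b^2$ is invertible.
\item\label{abel} \textup{(Abel)} Every line bundle of relative degree one on
$C$ is, up to a line bundle pulled back from $S$, of the form $\OO(s)$ for a
unique section $s$.
\end{enumerate}
\end{theorem}

\begin{definition}
Let $X_1=\Spec k[a,b,\Delta^{-1}]$, and let $C_1\to X_1$ be the projective
Weierstrass curve with its section $p_1$ at infinity. Inductively, put
$$
X_{n+1}=C_n\setminus(p_1\cup\dots\cup p_n),
$$
and let $C_{n+1}\to X_{n+1}$ be the pullback of $C_n\to X_n$, with the diagonal
as a new section $p_{n+1}$. For $i\geq2$ write $p_i=(x_i,y_i)$.
\end{definition}

Both $X_n$ and $C_n$ are smooth irreducible varieties. By Theorem
\ref{classical}\ref{weierstrass}, $X_n$ represents $n$-pointed curves together
with a nowhere vanishing differential. In other words:

\begin{corollary}\label{torsor}
The morphism $\pi:X_n\to\mg{1,n}$ defined by $C_n$ is the complement of the
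zero section in $\HH$. In particular $\mg{1,n}=[X_n/\Gm]$, where $\Gm$ rescales
the differential.
\end{corollary}

A regular function $f$ on $X_n$ has \emph{weight} $d$ if multiplying the
differential by $t$ multiplies $f$ by $t^{-d}$. The rule
$f\mapsto f\cdot(dx/y)^{\otimes d}$ identifies such functions with sections of
$\HH^{\otimes d}$ on $\mg{1,n}$. The functions $x_i,y_i,a,b,\Delta$ have
weights $2,3,4,6,12$.

\section{Aside: Formal properties of Chow rings}\label{aside}

Smooth varieties and their quotient stacks by linear algebraic groups have
integral Chow rings, with functorial pullbacks and Chern classes
\cite{Ful98,EG98}. We list the standard properties that we use.

\begin{proposition}\label{formal}
Let $M$ be such a variety or stack.
\begin{enumerate}[label=(\alph*)]
\item\label{excision} For $Z\subseteq M$ closed, the sequence
$\CH(Z)\to\CH(M)\to\CH(M\setminus Z)\to0$ is exact.
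\item\label{homotopy} Pullback to a vector bundle over $M$ is an isomorphism on
Chow rings.
\item\label{punctured} Pullback identifies the Chow ring of the complement of
the zero section in a line bundle $L$ with $\CH(M)/(c_1(L))$.
\item\label{chern} The map $c_1:\Pic(M)\to\CH^1(M)$ is an isomorphism, and a
vector bundle with a nowhere vanishing section has top Chern class zero.
\item\label{Bmu} $\CH(B\mu_r)=\Z[\xi]/(r\xi)$, where $\xi$ is the first Chern
class of the standard character.
\end{enumerate}
\end{proposition}

Call a smooth variety \emph{Chow trivial} if its groups $\CH^i$ vanish for all
$i>0$. By \ref{excision} and \ref{homotopy}, affine spaces are Chow trivial, and
the property passes to open subsets and to vector bundles.

\section{The Chow ring of $\mg{1,n}$ for $n=3,\dots,10$}\label{proof section}

\subsection{The integral tautological ring}
As in \cite{Bis24}, let $\mathcal R(\mg{1,n})$ denote the subring of
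$\CH(\mg{1,n})$ generated by $\lambda_1$. To compute it, we find the additive
order of each power of $\lambda_1$.

\begin{lemma}\label{order}
For every $n\geq1$, the class $\lambda_1\in\CH^1(\mg{1,n})$ has order $12$.
\end{lemma}

\begin{proof}
We have $d\lambda_1=0$ exactly when $\HH^{\otimes d}$ is trivial, that is, when
$X_n$ has a unit of weight $d$. So it suffices to show that every unit on $X_n$
is $c\Delta^m$ with $c\in k^\times$ and $m\in\Z$. This holds for $n=1$ because
$\Delta$ is irreducible.

Let $f$ be a unit on $X_{n+1}$. Its divisor on $C_n$ has the form
$\sum m_ip_i$. Restricting to fibers, we get $\sum m_ip_i\sim0$ on \emph{every}
smooth $n$-pointed genus one curve over $\bar k$. Moving $p_i$ while fixing the
other markings gives $m_i(p-p_i)\sim0$ for infinitely many points $p$ of one
curve, which forces $m_i=0$. Hence $f$ is a unit on $C_n$. Since $C_n\to X_n$ is
smooth and proper with connected fibers, $f$ comes from a unit on $X_n$, and we
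conclude by induction.
\end{proof}

\begin{observation}\label{pairs}
If two functions of weights $d$ and $e$ on $X_n$ have no common zero, then they
form a nowhere vanishing section of $\HH^{\otimes d}\oplus\HH^{\otimes e}$.
Taking the top Chern class gives $de\lambda_1^2=0$.
\end{observation}

\begin{proposition}\label{tautological}
Put $e_3=6$, $e_4=2$, and $e_n=1$ for $n\geq5$. Then for all $n\geq3$,
$$
\mathcal R(\mg{1,n})=\Z[\lambda_1]/(12\lambda_1,e_n\lambda_1^2).
$$
\end{proposition}

\begin{proof}
We apply Observation \ref{pairs} three times.
\begin{itemize}
\item For $n=3$, the functions $x_2-x_3$ and $y_2-y_3$ have no common zero,
since $p_2\neq p_3$. So $6\lambda_1^2=0$.
\item For $n=4$, the functions $x_2-x_3$ and $x_2-x_4$ have no common zero,
since at most two points of the curve share an $x$-coordinate. So
$4\lambda_1^2=0$.
\item For $n\geq5$, the two functions of weight five
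$$
\det\begin{pmatrix}1&x_2&y_2\\1&x_3&y_3\\1&x_j&y_j\end{pmatrix},
\qquad j=4,5,
$$
have no common zero, since the line through $p_2$ and $p_3$ meets the curve in
at most three points. So $25\lambda_1^2=0$.
\end{itemize}
The relation $6\lambda_1^2=0$ pulls back to every $n\geq3$, so taking greatest
common divisors gives $e_n\lambda_1^2=0$. In view of Lemma \ref{order}, it
remains to show for $n=3,4$ that $e_n$ divides the order of $\lambda_1^i$ for
all $i\geq2$.

A $k$-point of $X_n$ fixed by $\mu_r\subset\Gm$ gives a morphism
$B\mu_r\to\mg{1,n}$. Under it $\lambda_1^i$ pulls back to $\pm\xi^i$, which has
order $r$. The curve $y^2=x^3-x$ with the points $(0,0),(1,0),(-1,0)$ is a
$\mu_2$-fixed point of $X_4$, and dropping the last marking gives one of $X_3$.
The curve $y^2=x^3+1$ with the points $(0,1),(0,-1)$ is a $\mu_3$-fixed point of
$X_3$. These give the required divisibility.
\end{proof}

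\subsection{Pointed plane cubics}
From now on $3\leq n\leq10$. Let $V$ be the eight-dimensional space of
polynomials
$$
F(u,v)=uv(\alpha u-\beta v)+(\text{terms of degree at most }2).
$$
Let $B_n\subseteq(\mathbb A^2)^{n-3}$ be the open set of tuples
$(q_4,\dots,q_n)$ at which the evaluation map
$$
V\otimes\OO\longrightarrow\OO^{\oplus(n-3)},\qquad
F\mapsto(F(q_4),\dots,F(q_n))
$$
is surjective. (For $n=3$ it is a point.) Over $B_n$ the kernel of this map is a
vector bundle, and the points $q_i$ are distinct.

\begin{definition}
Let $Y_n$ be the open subset of this vector bundle consisting of the tuples
$(F,q_4,\dots,q_n)$ for which $\alpha\beta\neq0$ and the projective cubic
defined by $F$ is smooth. Let $g:Y_n\to\mg{1,n}$ be the morphism given by this
cubic with the $n$ distinct markings
$$
[\beta:\alpha:0],\quad[1:0:0],\quad[0:1:0],\quad q_4,\ \dots,\ q_n.
$$
\end{definition}

\begin{observation}\label{Y trivial}
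The variety $Y_n$ is Chow trivial, being open in a vector bundle over an open
subset of affine space.
\end{observation}

\begin{definition}
On $C_n$ consider the divisor
$$
A_n=3p_1+2p_2+2p_3-p_4-\dots-p_n,
$$
of relative degree $10-n$. Let $X_n^\circ\subseteq X_n$ be the open set of
points whose fiber $C$ satisfies $H^1(C,\OO(A_n))=0$.
\end{definition}

By Serre duality, $X_n^\circ=X_n$ for $n\leq9$, while $X_{10}^\circ$ is the
locus where $A_{10}\not\sim0$.

\begin{lemma}\label{factorization}
The restriction of $\pi$ to $X_n^\circ$ factors through $g:Y_n\to\mg{1,n}$.
\end{lemma}

\begin{proof}
Define rational functions on $C_n$ by
$$
u=\frac{y+y_2}{x-x_2},\qquad v=\frac{y+y_3}{x-x_3}.
$$
On any fiber, $x-x_2$ has divisor $p_2+\bar p_2-2p_1$, where
$\bar p_2=(x_2,-y_2)$, while $y+y_2$ vanishes at $\bar p_2$ and has polar
divisor $3p_1$. So $u$ has a simple pole at $p_1$, at worst a simple pole at
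$p_2$, and no other poles. This holds even when $\bar p_2=p_2$. No function on a
genus one curve has just one simple pole, so the polar divisor of $u$ is exactly
$p_1+p_2$. Likewise that of $v$ is $p_1+p_3$.

Thus $u,v,1$ are sections of $\OO(p_1+p_2+p_3)$ which form a basis on every
fiber, and $[u:v:1]$ embeds $C_n$ in $\mathbb P^2\times X_n$ as a family of
smooth cubics. Since $u/v$ equals $1$ along $p_1$, the sections $p_1,p_2,p_3$ go
to
$$
[1:1:0],\quad[1:0:0],\quad[0:1:0],
$$
and the remaining $p_i$ go to the points $q_i=(u(p_i),v(p_i))$ of
$\mathbb A^2$. Locally on $X_n$ the family has a cubic equation, unique up to a
unit. Its points at infinity show that the part of degree three is a unit times
$uv(u-v)$. If we normalize this unit to be $1$, the local equations glue to a
morphism $F:X_n\to V$ with $\alpha=\beta=1$.

We claim that $(q_4,\dots,q_n)$ lies in $B_n$ at each point of $X_n^\circ$. Let
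$C$ be the fiber there, and extend scalars to its field of definition. The space
$V$ is spanned by the monomials $u^iv^j$ with $i,j\leq2$ and $i+j\leq3$, so
restriction gives a map
$$
V\longrightarrow H^0(C,\OO(3p_1+2p_2+2p_3)).
$$
Its kernel is spanned by $F$ and its target has dimension seven, so it is
surjective. Evaluation of the target at $p_4,\dots,p_n$ is also surjective,
because its cokernel injects into $H^1(C,\OO(A_n))=0$. This proves the claim.

Hence $(F,q_4,\dots,q_n)$ is a morphism $h:X_n^\circ\to Y_n$. By construction it
pulls the marked cubic over $Y_n$ back to $(C_n,p_1,\dots,p_n)$, so
$g\circ h\cong\pi|_{X_n^\circ}$.
\end{proof}

\subsection{The Chow ring is tautological}

\begin{proposition}\label{X trivial}
The variety $X_n$ is Chow trivial for $3\leq n\leq10$.
\end{proposition}

\begin{proof}
By Corollary \ref{torsor} and parts \ref{punctured} and \ref{excision} of
Proposition \ref{formal}, the composite
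$$
\CH(\mg{1,n})\xrightarrow{\ \pi^*\ }\CH(X_n)\longrightarrow\CH(X_n^\circ)
$$
is surjective. By Lemma \ref{factorization} it factors through $\CH(Y_n)$, which
is zero in positive degrees by Observation \ref{Y trivial}. So $X_n^\circ$ is
Chow trivial, and this settles $n\leq9$.

For $n=10$, recall that $X_{10}=C_9\setminus(p_1\cup\dots\cup p_9)$. The divisor
$A_9$ has relative degree one, and we have just shown that $\Pic(X_9)=0$. So
Theorem \ref{classical}\ref{abel} gives a section $s$ of $C_9\to X_9$ with
$s\sim A_9$ on $C_9$. On a fiber, $A_{10}=A_9-p_{10}$ is principal exactly when
$p_{10}=s$. Therefore the complement of $X_{10}^\circ$ is
$$
Z=s(X_9)\cap X_{10}.
$$
This is isomorphic to an open subset of $X_9$, so the group $\CH(Z)$ is
generated by the fundamental class. The image of that class in $\CH(X_{10})$ is
the restriction of $[A_9]$, which is zero because $A_9$ is supported on the
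deleted sections. Excision now gives $\CH(X_{10})\cong\CH(X_{10}^\circ)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{X trivial}, the ring $\CH(\mg{1,n})/(\lambda_1)=\CH(X_n)$
vanishes in positive degrees. That is,
$$
\CH^i(\mg{1,n})=\lambda_1\cdot\CH^{i-1}(\mg{1,n})\qquad\text{for all }i\geq1.
$$
Induction on $i$ gives $\CH(\mg{1,n})=\mathcal R(\mg{1,n})$, and Proposition
\ref{tautological} gives the stated presentations.
\end{proof}

\end{document}
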